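\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\CU}{\mathcal{C}_{\mathrm{U}}}
\newcommand{\CR}{\mathcal{C}_{\mathbb{R}}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}

\title{Topological T-duality for torus fibrations with singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

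\begin{abstract}
Baraglia determined which gerbes on an affine torus bundle have a topological T-dual. We extend his theorem to torus fibrations with singular fibers. In any rank and over a base of any dimension, we find exactly which fibrations carry a T-dual of a given pair. It follows that Baraglia's criterion holds for all torus bundles, affine or not, and for the semistable $T^3$-fibrations of Gross's topological mirror symmetry. For oriented fibrations of rank at most three over a closed oriented manifold of dimension at most three, we prove that T-duals have isomorphic integral twisted $K$-theory. In particular, mirror pairs of Gross fibrations with sections have $K^0$ and $K^1$ exchanged, torsion included.
\end{abstract}

\maketitle

\section{Introduction}

In string theory, T-duality relates two spaces $X,\hat X$ that fiber in tori over the same base $M$, each carrying a gerbe. Its topological form was developed for principal bundles in \cite{bem},\cite{brs}. The Chern class of each fibration is exchanged with part of the Dixmier-Douady class on the other, and the twisted $K$-theory groups agree.

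Baraglia \cite{bar} removed the assumption that the bundles are principal. His main theorem says that a graded gerbe on an affine torus bundle has a T-dual exactly when its grading class comes from the base and its Dixmier-Douady class lies in the second step of the Leray filtration. His reason for allowing monodromy was to prepare for singular fibrations, such as those of the Strominger-Yau-Zaslow conjecture \cite{syz} and of Gross's topological mirror symmetry \cite{gro}. In this paper we carry out that extension.\\

Several kinds of degenerate fibers have been treated before. Non-free circle and torus actions are studied in \cite{mw},\cite{lm},\cite{cw}. There the degenerate fibers are orbits of a group action, which differ from the pinched tori of mirror symmetry. In the holomorphic setting there are Fourier-Mukai equivalences for genus one fibrations with gerbes \cite{dp} and for compactified Jacobians \cite{ari}, and the latter have been used to compare the topological $K$-theory of dual Hitchin systems \cite{gs}. These methods do not apply to real $3$-tori.

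For $T^3$-fibrations, Gross constructed dual fibrations \cite{gro} and, under further hypotheses, compared their integral cohomology \cite[Theorem 3.10]{gro2}. Treumann \cite{tre} discusses the expected isomorphism $K^*(X)\simeq K^{*+1}(\hat X)$ for mirror threefolds and proves it for some flat examples without singular fibers. He raises the problem of finding its kernel, a $K$-homology class on $X\times_M\hat X$, for Gross's fibrations.\\

We outline our definition. A \emph{torus fibration} $\pi:X\to M$ is a torus bundle away from a discriminant $\Delta\subset M$. It has an open subset $X^\#$, the nonsingular part of the fibers, which is locally a family of connected abelian groups, and the cohomology of the singular fibers is determined by the monodromy. These axioms are taken from Gross, without his restrictions on rank and dimension. Two pairs $(X,\G),(\hat X,\hat\G)$ are \emph{T-dual} if:
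\begin{itemize}
\item the pullbacks of $\G$ and $\hat\G$ to $C=(X^\#\times_M\hat X)\cup(X\times_M\hat X^\#)$ are isomorphic;
\item on the smooth fibers, the isomorphism has the Poincar\'e property of \cite{brs},\cite{bar}.
\end{itemize}
The choice of $C$ is borrowed from the theory of compactified Jacobians, where the analogous open set is the natural domain of the Poincar\'e line bundle \cite{ari}.\\

The paper is organized as follows. In Section \ref{prelim} we define torus fibrations and their twisted Chern classes $c(X)\in H^2(M,j_*\Lambda)$. Here $j$ is the inclusion of $M\setminus\Delta$ and $\Lambda$ is the local system of first homology groups of the smooth fibers. Section \ref{tdual} contains the existence theorem. To state it, let $\CU$ be the sheaf of continuous $\mathrm U(1)$-valued functions, and let $w:\pi_*\CU\to R^1\pi_*\Z=j_*\Lambda^*$ send a function to its fiberwise homotopy class.

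\begin{theorem}\label{main}
Let $\pi:X\to M$ be a torus fibration and $\G$ a graded gerbe on $X$ with class $(\xi,h)\in H^1(X,\Z_2)\times H^2(X,\CU)$.

\emph{(1)} A torus fibration $\hat X$ over $(M,\Delta)$ carries a gerbe T-dual to $\G$ if and only if
\begin{itemize}
\item $\xi\in\pi^*H^1(M,\Z_2)$, and
\item $h=\pi^*k$ for some $k\in H^2(M,\pi_*\CU)$ such that some isomorphism $\hat\Lambda\simeq\Lambda^*$ takes $c(\hat X)$ to $w(k)$.
\end{itemize}

\emph{(2)} Suppose that $X$ is one of the following: a torus bundle with any structure group; a rank $2$ fibration with oriented fibers and $\dim\Delta\le1$; or a well-behaved $T^3$-fibration with semistable fibers in the sense of \cite{gro}. Then $(X,\G)$ has a T-dual if and only if
\[
\xi\in\pi^*H^1(M,\Z_2)\qquad\text{and}\qquad h\in\pi^*H^2(M,\pi_*\CU).
\]
\end{theorem}

For affine torus bundles, part (2) is \cite[Theorem 1.1]{bar}. Proposition \ref{enough} gives further cases in which (2) holds, with discriminants of any dimension. Section \ref{transforms} shows that the duality preserves twisted $K$-theory.

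\begin{theorem}\label{mainK}
Let $M$ be a closed oriented manifold of dimension at most $3$. Let $(X,\G),(\hat X,\hat\G)$ be T-dual pairs over $M$, of rank $n\le3$ and with oriented fibers. Then
\[
K^*(X,\G)\simeq K^{*-n}(\hat X,\hat\G).
\]
\end{theorem}

This applies to every dual pair of Gross's well-behaved fibrations over such a base for which $X^\#$ and $\hat X^\#$ have sections, and it shows that Treumann's kernel exists.

The proof uses no local models for the singular fibers. Following \cite{tre}, we regard $K$-theory as a sheaf of spectra on $M$. The transform is defined on classes supported in $X^\#$, and these account for degrees $n$ and $n-1$ of the cohomology of a singular fiber. The inverse transform is defined on classes supported in $\hat X^\#$, and their images account for degrees $0$ and $1$. When $n\le3$ there are no other degrees. We do not prove the $K$-theory isomorphism for singular fibrations of higher rank or over bases of higher dimension.

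Section \ref{examples} gives examples, and Appendix \ref{app} lists the facts about twisted $K$-theory that we use.

\section{Preliminaries}\label{prelim}

\subsection{Torus fibrations}

Throughout, $M$ is a locally finite simplicial complex and $\Delta$ is a nowhere dense subcomplex. Put $M_0=M\setminus\Delta$, with inclusions $i:\Delta\to M$ and $j:M_0\to M$. For $U\subseteq M$ put $U_0=U\cap M_0$. If $Y$ is a space over $M$, then $Y_U$, $Y_m$, $Y_0$ denote its parts over $U$, $m$, $M_0$. Total spaces are locally compact and metrizable. Cohomology is sheaf cohomology, with integer coefficients unless others are shown, and $j_*$ is the underived direct image.

\begin{definition}
A \emph{torus fibration} of rank $n$ over $(M,\Delta)$ is a proper map $\pi:X\to M$ with connected fibers, together with an open subset $X^\#\supseteq X_0$, such that:
\begin{itemize}
\item[(F1)] $X_0\to M_0$ is a locally trivial bundle with fiber $T^n$.
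\item[(F2)] Each point of $M$ has a neighborhood $U$ with a rank $n$ real vector bundle $E\to U$ and a surjective local homeomorphism $E\to X^\#_U$ over $U$. This map identifies each $X^\#_m$ with the quotient of $E_m$ by a discrete subgroup $\Gamma_m$.
\item[(F3)] Each $X_m\setminus X_m^\#$ has covering dimension at most $n-2$.
\item[(F4)] $R^r\pi_*\Z\to j_*j^*R^r\pi_*\Z$ is an isomorphism for all $r$.
\end{itemize}
\end{definition}

We use the same term over open subsets of $M$. The \emph{monodromy local system} is $\Lambda=(j^*R^1\pi_*\Z)^*$, and $V\to M_0$ is the flat vector bundle $\Lambda\otimes\R$. The fibers are \emph{oriented} if $\wedge^n\Lambda$ is trivial. By (F4),
\[
R^r\pi_*\Z=j_*\wedge^r\Lambda^*,\qquad j_*\Z=\Z.
\]

Every torus bundle is a torus fibration with $\Delta=\emptyset$. Every well-behaved $T^2$- or $T^3$-fibration in the sense of Gross is also a torus fibration, and its fibers are oriented. Indeed, (F1)--(F3) and the orientation come from \cite[Definition 1.1]{gro}, and (F4) is \cite[Theorem 1.3]{gro}. The discriminant is a discrete set or a locally tame graph \cite[Definition 1.2]{gro}, so it is a subcomplex of some triangulation \cite{bing}.

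We will use the fact that for $n\le3$ the inclusions
\begin{equation}\label{lowdim}
\mathrm O(n)\to\mathrm{Homeo}(\R^n,0),\qquad \mathrm{GL}(n,\Z)\ltimes T^n\to\mathrm{Homeo}(T^n)
\end{equation}
are weak homotopy equivalences \cite{ham},\cite{hat1},\cite{hat2},\cite[Essay V]{ks}. In particular $X_0$ has an affine structure when $n\le3$.\\

Write $\pi^\#$ for the restriction of $\pi$ to $X^\#$. We also write $\pi^*$ for pullback along $\pi^\#$. By (F2), $\pi^\#$ is a surjective topological submersion with connected fibers. This has two consequences.
\begin{itemize}
\item[(S1)] Pullback along $\pi^\#$ commutes with higher direct images along any map to $M$, since multiplying by a ball does not change cohomology.
\item[(S2)] $\pi^\#_*\pi^*\F=\F$ for every sheaf $\F$ on $M$.
\end{itemize}
If $s$ is a section over $U$ of a space $Y$ over $M$, we write $H^r(Y_U,s;\,\cdot\,)$ for cohomology relative to $s(U)$. For coefficients pulled back from $U$ this is the kernel of $s^*$.

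\begin{lemma}\label{h1}
Let $s$ be a section of $X^\#$ over an open set $U$, and let $\mathcal L$ be a local system on $M_0$. Restriction to the smooth fibers gives an isomorphism
\[
H^1(X^\#_U,s;\pi^*j_*\mathcal L)\simeq\Hom_{U_0}(\Lambda,\mathcal L).
\]
\end{lemma}

\begin{proof}
If $U=U_0$ this follows from the Leray spectral sequence. In general, let $j':X_0\to X^\#$ be the inclusion. By (S1), $\pi^*j_*\mathcal L=j'_*\pi^*\mathcal L$. The Leray spectral sequence of $j'$ shows that
\[
H^1(X_U^\#,\pi^*j_*\mathcal L)\to H^1(X_{U_0},\pi^*\mathcal L)
\]
is injective. Its image consists of the classes such that each point of $X_U^\#$ has a neighborhood $O$ with the class vanishing on $O\cap X_0$. In the same way $H^1(U,j_*\mathcal L)$ injects into $H^1(U_0,\mathcal L)$, so vanishing along $s$ can be tested over $U_0$.

It remains to show that every class in $H^1(X_{U_0},s;\pi^*\mathcal L)$ satisfies the local condition. By naturality in $\mathcal L$, it suffices to treat the class corresponding to $\mathrm{id}:\Lambda\to\Lambda$. Work locally on $U$, and translate the map $E\to X^\#$ of (F2) so that the zero section goes to $s$. Over $U_0$ this map is a $\Lambda$-torsor which is trivial along $s$ and is the universal cover on each fiber. So it represents the class. Being a surjective local homeomorphism, it has a section near every point of $X^\#$.
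\end{proof}

\begin{lemma}\label{section}
If $\dim\Delta\le1$, then $X^\#$ has a section over a neighborhood of $\Delta$.
\end{lemma}

\begin{proof}
Subdivide $\Delta$ so that each closed edge lies in a set $U$ as in (F2). At each vertex choose a germ of a section of $X^\#\to M$. Given an edge, lift the germs at its two ends to $E$. Using cutoff functions, extend them to a single section of $E$ over $U$, and project this to $X^\#$. We obtain a section over $\Delta$ of the sheaf of germs of sections of $X^\#$. It extends to a neighborhood of $\Delta$ by \cite[II.3.3.1]{god}.
\end{proof}

\subsection{Twisted Chern classes and dual fibrations}

We use alternating \v Cech cochains on open covers $\{U_a\}$ of $M$. Since $M$ is paracompact, an isomorphism or trivialization that exists locally over each $U_{ab}$ can be assumed to exist over all of $U_{ab}$ after refining the cover.

A \emph{universal torsor} over $U$ is a $\pi^*j_*\Lambda$-torsor on $X^\#_U$ whose class on each smooth fiber is $\mathrm{id}\in H^1(X_m,\Lambda_m)$. By Lemma \ref{h1}, universal torsors exist locally on $M$, and any two are isomorphic locally on $M$. By (S2), their automorphisms are the sections of $j_*\Lambda$. They therefore form a gerbe on $M$ with band $j_*\Lambda$. The \emph{twisted Chern class}
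\[
c(X)\in H^2(M,j_*\Lambda)
\]
is the class of this gerbe. Concretely, choose universal torsors $\mathcal U_a$ over $U_a$ and isomorphisms $\psi_{ab}:\mathcal U_b\to\mathcal U_a$. Then $\psi_{ab}\psi_{bc}\psi_{ca}$ represents $c(X)$. If $X^\#$ has a global section, then $c(X)=0$ by Lemma \ref{h1}. For an affine bundle, $c(X)$ is the twisted Chern class of \cite{bar} up to sign, as the next proof shows.

\begin{definition}
A torus fibration $X$ \emph{has enough duals} if every element of $H^2(M,j_*\Lambda^*)$ is the twisted Chern class of a torus fibration over $(M,\Delta)$ with monodromy local system $\Lambda^*$.
\end{definition}

Let $J=V^*/\Lambda^*$ be the dual torus bundle over $M_0$. Let $\CR$ be the sheaf of continuous real functions, and put $\mathcal V=\CR\otimes j_*\Lambda^*$. The sheaf $\mathcal V/j_*\Lambda^*$ acts on $J$ by translations.

\begin{proposition}\label{enough}
Each of the following implies that $X$ has enough duals.
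\begin{itemize}
\item[(a)] $J$ extends to a torus fibration $\bar J$ over $M$, the zero section extends to a section of $\bar J^\#$, and the action of $\mathcal V/j_*\Lambda^*$ extends to the pair $(\bar J,\bar J^\#)$.
\item[(b)] $\dim\Delta\le1$, and for some neighborhood $N$ of $\Delta$ the bundle $J_{N_0}$ extends to a torus fibration $\bar J$ over $N$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\mu_{abc}$ be a cocycle with values in $j_*\Lambda^*$. Since $\mathcal V$ is fine, $\mu_{abc}=t_{ab}+t_{bc}+t_{ca}$ with $t_{ab}\in\mathcal V(U_{ab})$. Glue the spaces $\bar J_{U_a}$ by the translations $t_{ab}$. The axioms are local on $M$, so the result is a torus fibration.

The covering $V^*\to J$ is trivial along the zero section. By Lemma \ref{h1} it extends to a universal torsor over each $U_a$. A torsor under $j'_*\pi^*\Lambda^*$ is the direct image under $j'$ of its restriction. Hence translation by $t_{ab}$ on $V^*$ extends uniquely to an isomorphism $\psi_{ab}$ of these torsors. We have $\psi_{ab}\psi_{bc}\psi_{ca}=\mu_{abc}$, as required.

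(b) Shrink $N$ so that $\bar J^\#$ has a section, using Lemma \ref{section}. After composing the inclusion $J_{N_0}\to\bar J$ with a translation, we may assume that this section extends the zero section.

Since $H^2(\Delta,i^*j_*\Lambda^*)=0$, any given class comes from $H^2(M,j_!\Lambda^*)$. Represent it by a cocycle $\mu$ with values in $j_!\Lambda^*$ on a locally finite cover. After shrinking the cover and $N$, all the $\mu_{abc}$ vanish on $N$. Add $N$ to the cover, letting $\mu$ be zero whenever the new index occurs, and remove $\Delta$ from the other members. Now distinct members of the cover meet only inside $M_0$. The construction in (a) therefore applies, with $\bar J$ over $N$ and $J$ over the other members.
\end{proof}

\begin{corollary}\label{cases}
The fibrations listed in Theorem \ref{main}(2) have enough duals.
\end{corollary}

\begin{proof}
We check condition (b). It is vacuous when $\Delta=\emptyset$. In rank $2$ the orientation gives $\Lambda\simeq\Lambda^*$. By (\ref{lowdim}) and Lemma \ref{section}, $X_{N_0}$ is an affine bundle with a section when $N$ is small. So $X_{N_0}\simeq J_{N_0}$, and we take $\bar J=X_N$. Finally, Gross proved that the dual torus bundle of a well-behaved $T^3$-fibration with semistable fibers extends to a well-behaved fibration \cite[Corollary 2.2]{gro}.
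\end{proof}

The fibrations produced here are affine bundles when $\Delta=\emptyset$. In Gross's case they are locally isomorphic to his dual, so they are again well-behaved and semistable. Condition (a) holds, for instance, for Weierstrass elliptic fibrations satisfying (F4) over a complex manifold of any dimension.

\subsection{Graded gerbes}\label{gerbes}

We follow \cite[Section 2.2]{bar}. Graded gerbes on $Y$ are classified by pairs $(\xi,h)\in H^1(Y,\Z_2)\times H^2(Y,\CU)$, where $H^2(Y,\CU)\simeq H^3(Y)$. The product of the classes $(\xi,0)$ and $(0,h)$ is $(\xi,h)$. Two isomorphisms between the same graded gerbes differ by a graded line bundle.

Let $f:Y\to M$ be a map. A cocycle $k_{abc}$ with values in $f_*\CU$ defines an ungraded gerbe $\G(k)$ on $Y$. It is trivialized over each $U_a$ and has class $f^*[k]$. An isomorphism $\G(k)\to\G(k')$ consists of Hermitian line bundles $P_a$ on $Y_{U_a}$ and isomorphisms $\phi_{ab}:P_b\to P_a$ with
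\begin{equation}\label{iso}
k_{abc}\,\phi_{ab}\phi_{bc}\phi_{ca}=k'_{abc}.
\end{equation}
The exponential sequence gives an exact sequence
\begin{equation}\label{exp}
f_*\CR\longrightarrow f_*\CU\overset{w}{\longrightarrow}R^1f_*\Z\longrightarrow0.
\end{equation}
The image of $H^2(M,f_*\CU)$ in $H^3(Y)$ is the second step $F^2H^3(Y)$ of the Leray filtration \cite[Section 3.2]{bar}.

\section{Topological T-duality of singular torus fibrations}\label{tdual}

\subsection{Definition and properties}

Let $\pi:X\to M$ and $\hat\pi:\hat X\to M$ be torus fibrations of rank $n$ over $(M,\Delta)$. Their \emph{correspondence space} is the open subset
\[
C=(X^\#\times_M\hat X)\cup(X\times_M\hat X^\#)
\]
of $X\times_M\hat X$. Its projections to $X$, $\hat X$, $M$ are denoted by $p$, $\hat p$, $q$. Each projection has connected fibers and admits local sections.

Let $\G,\hat\G$ be graded gerbes on $X,\hat X$, and let $\gamma:p^*\G\to\hat p^*\hat\G$ be an isomorphism on $C$. Restricting $\gamma$ to $X_m\times\{\hat x\}$ with $\hat x\in\hat X^\#_m$ shows that $\G$ is trivial on every fiber. The same holds for $\hat\G$. For $m\in M_0$, trivializations on $X_m$ and $\hat X_m$ turn $\gamma$ into a graded line bundle on $X_m\times\hat X_m$. The K\"unneth component
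\[
\delta_m\in H^1(X_m)\otimes H^1(\hat X_m)=\Hom(\hat\Lambda_m,\Lambda_m^*)
\]
of its Chern class does not depend on the trivializations.

\begin{definition}\label{def}
The pairs $(X,\G)$ and $(\hat X,\hat\G)$ are \emph{T-dual} if there is an isomorphism $\gamma:p^*\G\to\hat p^*\hat\G$ on $C$ with the \emph{Poincar\'e property}: $\delta_m$ is an isomorphism for every $m\in M_0$.
\end{definition}

\begin{remark}
For $\Delta=\emptyset$ this is \cite[Definition 3.1]{bar}, with the lifting gerbe $L(V)$ that appears there absorbed into $\hat\G$. That gerbe comes from $M$, so this does not affect the existence of T-duals. It is trivial under the hypotheses of Theorem \ref{mainK}. When $\Delta=\emptyset$, the proof of Theorem \ref{main} needs only that $M$ is locally contractible with paracompact open subsets. It therefore covers all the bases allowed in \cite{bar}.
\end{remark}

Although $q$ need not be proper, it satisfies (F4) in low degrees. Suppose that $s,\hat s$ are sections of $X^\#,\hat X^\#$ over an open set $U$. Then $C_U$ contains the closed subset $W=(X_U\times_U\hat s)\cup(s\times_U\hat X_U)$. The projections split the restriction map to $W$, so
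\begin{equation}\label{split}
H^r(C_U)=H^r(U)\oplus H^r(X_U,s)\oplus H^r(\hat X_U,\hat s)\oplus H^r(C_U,W).
\end{equation}

\begin{lemma}\label{corr}
We have $H^r(C_U,W)=0$ for $r\le1$, and restriction to the smooth fibers gives an isomorphism $H^2(C_U,W)\simeq H^0(U_0,\Lambda^*\otimes\hat\Lambda^*)$. Consequently
\[
R^rq_*\Z=j_*\wedge^r(\Lambda^*\oplus\hat\Lambda^*)\qquad(r\le2).
\]
\end{lemma}

\begin{proof}
By Mayer-Vietoris, it suffices to prove the first sentence with $C_U$ replaced by each of
\[
X_U^\#\times_U\hat X_U,\qquad X_U\times_U\hat X_U^\#,\qquad X_U^\#\times_U\hat X_U^\#,
\]
and with $W$ replaced by its intersection with that set. By symmetry we need only consider $X_U^\#\times_UZ$, where $Z$ is $\hat X_U$ or $\hat X_U^\#$.

Let $\mathcal R^r$ be the $r$-th direct image on $U$ of the constant sheaf on $Z$, relative to $\hat s$. Then $\mathcal R^0=0$ and $\mathcal R^1=j_*\hat\Lambda^*$. For $Z=\hat X_U$ this is (F4), and for $Z=\hat X_U^\#$ it follows from (S2) and Lemma \ref{h1} with $\mathcal L=\Z$. By (S1), the relative Leray spectral sequence of the projection to $X_U^\#$ has
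\[
E_2^{l,r}=H^l(X_U^\#,s;\pi^*\mathcal R^r).
\]
This vanishes for $r=0$, and by (S2) it vanishes for $l=0$. So the only term of total degree at most $2$ is $E_2^{1,1}$, and it survives. By Lemma \ref{h1} it equals $\Hom_{U_0}(\Lambda,\hat\Lambda^*)$. This proves the first sentence. The second follows from (\ref{split}) and (F4).
\end{proof}

For $\delta\in H^0(U_0,\Lambda^*\otimes\hat\Lambda^*)$, let $P(\delta,s,\hat s)$ be the line bundle on $C_U$ whose Chern class is the corresponding element of $H^2(C_U,W)$. We call it a \emph{normalized Poincar\'e bundle}.

\begin{lemma}\label{normal}
Let $\gamma:p^*\G\to\hat p^*\hat\G$ be an isomorphism, and suppose that $s^*\G$ is trivial on $U$. Then there are trivializations of $\G$ on $X_U$ and of $\hat\G$ on $\hat X_U$ in which $\gamma$ becomes $P(\delta,s,\hat s)$, where $\delta$ is the section $m\mapsto\delta_m$.
\end{lemma}

\begin{proof}
Restricting $\gamma$ to $s\times_U\hat X_U$ shows that $\hat\G$ is trivial on $\hat X_U$. Restricting to $X_U\times_U\hat s$ then shows that $\G$ is trivial on $X_U$. In any pair of trivializations, $\gamma$ is a graded line bundle. Changing the trivializations, we can make it even and remove the first three components of its Chern class in (\ref{split}).
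\end{proof}

In particular, a T-duality determines an isomorphism of local systems $\delta:\hat\Lambda\to\Lambda^*$.

\subsection{Proof of existence}

As in \cite{bar}, we compare the two gerbes with the obstruction to gluing local Poincar\'e bundles. The main point is to identify this obstruction over the discriminant.

Fix an isomorphism $\delta:\hat\Lambda\to\Lambda^*$. Choose a cover $\{U_a\}$ with normalized Poincar\'e bundles $P_a=P(\delta,s_a,\hat s_a)$. These all have class $\delta$ on the smooth fibers. By Lemma \ref{corr} they define the same section of $R^2q_*\Z$. After refining the cover there are thus isomorphisms $\phi_{ab}:P_b\to P_a$. For any choice of them put
\[
g_{abc}=\phi_{ab}\phi_{bc}\phi_{ca},\qquad [g]\in H^2(M,q_*\CU).
\]
Let $w_1:q_*\CU\to j_*\Lambda^*$ be the first component of
\[
w:q_*\CU\to R^1q_*\Z=j_*\Lambda^*\oplus j_*\hat\Lambda^*.
\]
Then $w_1p^*=w$ and $w_1\hat p^*=0$.

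\begin{proposition}\label{obstruction}
We have $w_1[g]=\epsilon\,\delta_*c(\hat X)$, where $\epsilon$ is a universal sign.
\end{proposition}

\begin{proof}
Restrict to $X\times_M\hat X^\#$. There $\hat p$ is proper, and $R^r\hat p_*\Z=\hat\pi^*R^r\pi_*\Z$ by proper base change. The Chern class of $P_a$ gives a section of $\hat\pi^*R^2\pi_*\Z$ over $\hat X^\#_{U_a}$. This section vanishes along $\hat s_a$, so it is zero by (S2). Hence $P_a$ is trivial locally over $\hat X^\#$, and its unit sections form a torsor under $\hat p_*\CU$.

Push this torsor out along $w:\hat p_*\CU\to\hat\pi^*j_*\Lambda^*$ to obtain a torsor $\mathcal U_a$ on $\hat X^\#_{U_a}$. On a smooth fiber, the class of $\mathcal U_a$ in $H^1(\hat X_m,H^1(X_m))$ is the $(1,1)$ K\"unneth component of $c_1(P_a)$, up to a universal sign $\epsilon$. So $\mathcal U_a$ is a universal torsor for $\hat X$ once $\hat\Lambda$ and $\Lambda^*$ are identified by $\epsilon\delta$. The $\phi_{ab}$ induce isomorphisms $\psi_{ab}:\mathcal U_b\to\mathcal U_a$, and $\psi_{ab}\psi_{bc}\psi_{ca}=w_1(g_{abc})$.
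\end{proof}

\begin{proposition}\label{exact}
The following sequence is exact:
\[
H^2(M,\hat\pi_*\CU)\overset{\hat p^*}{\longrightarrow}H^2(M,q_*\CU)\overset{w_1}{\longrightarrow}H^2(M,j_*\Lambda^*).
\]
\end{proposition}

\begin{proof}
The sheaf map $w_1$ is onto by (\ref{exp}). Let $\mathcal N$ be its kernel, which contains $\hat\pi_*\CU$. By (\ref{exp}) for $\hat\pi$ and for $q$, every germ in $\mathcal N$ is the product of a germ in $\hat\pi_*\CU$ and the exponential of a real function $u$ on $C$. If the exponential of $u$ is pulled back from $\hat X$, then so is $u$, because $\hat p$ has connected fibers and local sections. Therefore
\[
\mathcal N/\hat\pi_*\CU\simeq q_*\CR/\hat\pi_*\CR.
\]
This sheaf is fine, so $H^2(M,\hat\pi_*\CU)\to H^2(M,\mathcal N)$ is onto. The long exact sequence of $0\to\mathcal N\to q_*\CU\to j_*\Lambda^*\to0$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
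We begin with sufficiency in (1). Given $k$, choose $\delta$ so that $\epsilon\delta_*c(\hat X)=-w(k)$. This is possible because the negative of an isomorphism is an isomorphism. By Proposition \ref{obstruction}, $w_1(p^*k+[g])=0$. By Proposition \ref{exact} there is $\hat k\in H^2(M,\hat\pi_*\CU)$ with
\begin{equation}\label{central}
p^*k+[g]=\hat p^*\hat k.
\end{equation}
Choose cocycle representatives on a fine enough cover, and absorb a coboundary into the $\phi_{ab}$. Then (\ref{central}) holds for the cocycles. By (\ref{iso}), the data $(P_a,\phi_{ab})$ form an isomorphism $p^*\G(k)\to\hat p^*\G(\hat k)$. It has the Poincar\'e property by the choice of the $P_a$. Now write $\xi=\pi^*\xi_0$, and tensor both gerbes with the pullback of a graded gerbe on $M$ of class $(\xi_0,0)$. This gives a T-dual of $\G$ on $\hat X$.\\

For necessity, let $\gamma:p^*\G\to\hat p^*\hat\G$ be a T-duality. The two grading classes vanish on all fibers. By proper base change and the Leray spectral sequence, they are pulled back from $M$. They come from the same class on $M$, because $q_*\Z_2=\Z_2$ makes $q^*$ injective on $H^1(M,\Z_2)$. After tensoring with a graded gerbe from $M$, we may therefore assume that both gerbes are ungraded and that $\G$ still has Dixmier-Douady class $h$.

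By Lemma \ref{normal} there is a cover $\{U_a\}$ with trivializations in which $\gamma$ is a normalized Poincar\'e bundle $P_a$. Over $U_{ab}$ the trivializations of $\G$ differ by a line bundle $L_{ab}$, and those of $\hat\G$ by a line bundle $\hat L_{ab}$, where
\[
P_a\otimes P_b^{-1}\simeq p^*L_{ab}\otimes\hat p^*\hat L_{ab}^{-1}.
\]
The left side is trivial on the smooth fibers, and hence so are $L_{ab}$ and $\hat L_{ab}$. By (F4) they define the zero sections of $R^2\pi_*\Z$ and $R^2\hat\pi_*\Z$. So we can trivialize them after refining the cover.

This gives $\G\simeq\G(k)$ and $\hat\G\simeq\G(\hat k)$ for some cocycles $k,\hat k$, and it presents $\gamma$ in the form (\ref{iso}). Thus $h=\pi^*k$ and (\ref{central}) holds. Applying $w_1$ and Proposition \ref{obstruction}, we get $w(k)=-\epsilon\delta_*c(\hat X)$. This proves (1).\\

The conditions in (2) are necessary by (1). They are sufficient whenever $X$ has enough duals: choose $k$ with $\pi^*k=h$, choose $\hat X$ with $c(\hat X)=w(k)$, and apply (1). Corollary \ref{cases} completes the proof.
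\end{proof}

Definition \ref{def} is symmetric, so $w(\hat k)$ likewise corresponds to $c(X)$. The exchange of Chern classes with fluxes therefore holds in $H^2(M,j_*\Lambda^*)$ and $H^2(M,j_*\Lambda)$, and not only after restriction to $M_0$.

\section{T-duality transforms}\label{transforms}

In this section we assume the hypotheses of Theorem \ref{mainK} and fix a T-duality $\gamma$. Since $j_*\Z=\Z$, the discriminant has codimension at least $2$, so it is a finite graph. With the notation of Appendix \ref{app}, define sheaves of $\KU$-modules on $M$ by
\[
\K=R\pi_*\KU^{\G},\qquad \K^\#=R\pi^\#_!\KU^{\G}.
\]
Let $\iota:\K^\#\to\K$ be extension by zero. It is an equivalence over $M_0$. Define $\hat\K$, $\hat\K^\#$ and $\hat\iota$ in the same way. We suppress even shifts by Bott periodicity. Theorem \ref{mainK} follows from the next statement by taking global sections.

\begin{theorem}\label{sheafK}
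There is an equivalence $\K\simeq\hat\K[-n]$ whose restriction to $M_0$ is the T-duality transform $\hat p_!\circ\gamma\circ p^*$.
\end{theorem}

The pushforward uses the $K$-orientation of Lemma \ref{orient} below. Tensoring both gerbes with a graded gerbe from $M$ tensors $\K$ and $\hat\K$ with the same invertible sheaf. So we may assume that the gerbes are ungraded.

Choose an open regular neighborhood $N$ of $\Delta$ over which $X^\#$ and $\hat X^\#$ have sections $s$ and $\hat s$. Then $N$ deformation retracts to $\Delta$, and $N_0\simeq\Sigma\times(0,1)$ with $\Sigma$ a closed oriented manifold of dimension at most $2$. As $H^3(N)=0$, Lemma \ref{normal} applies. We trivialize both gerbes over $N$ so that $\gamma$ becomes $P=P(\delta,s,\hat s)$. Finally, we fix affine structures on $X_0$ and $\hat X_0$.

\subsection{The transforms on the nonsingular loci}

By (\ref{lowdim}), the vertical tangent microbundle of $X^\#\to M$ has a vector bundle structure $\tau$, unique up to homotopy. Over $X_0$ it agrees with the structure $\pi^*V$ given by the affine structure.

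\begin{lemma}\label{orient}
There is a $\Spinc$ structure on $\tau$ whose restriction to $X_0$ is pulled back from a $\Spinc$ structure on $V$. The determinant line of the latter can be taken to extend over $M$.
\end{lemma}

\begin{proof}
The orientation of $\pi^*V$ extends to $\tau$, since $X^\#\setminus X_0$ has codimension at least $2$. Glue $V$ to $s^*\tau$ to obtain an oriented bundle $\bar V$ on $M$. The difference $\tau-\pi^*\bar V$ is trivialized on $X_0$, so it has a relative class $w_2\in H^2(X^\#,X_0;\Z_2)$. By construction $s^*w_2=0$.

The local cohomology sheaves $\Hs^r_\Delta(\Z_2)$ vanish for $r<2$, and by (S1) they pull back to the corresponding sheaves on $X^\#$. Hence (S2) gives
\[
H^2(X^\#,X_0;\Z_2)=H^0(X^\#,\pi^*\Hs^2_\Delta(\Z_2))=H^0(M,\Hs^2_\Delta(\Z_2))=H^2(N,N_0;\Z_2),
\]
and this isomorphism is $s^*$. So $w_2=0$, and $\tau-\pi^*\bar V$ has a spin structure extending the trivial one on $X_0$. Since $H^3(M)$ is torsion-free, $\bar V$ has a $\Spinc$ structure. Combining the two gives the required structure on $\tau$.
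\end{proof}

Fix such structures for both $X$ and $\hat X$. On $X^\#\times_M\hat X$ the map $p$ is proper over $X^\#$, and $\hat p$ is a $K$-oriented submersion. We can therefore define
\[
\Phi:\K^\#\overset{p^*}{\longrightarrow}Rq_!\KU^{p^*\G}\overset{\gamma}{\longrightarrow}R\hat\pi_*R\hat p_!\,\hat p^*\KU^{\hat\G}\longrightarrow\hat\K[-n].
\]
Here $q$ and $\hat p$ are restricted to $X^\#\times_M\hat X$, and the last arrow is the trace. In the same way, $X\times_M\hat X^\#$ and $\gamma^{-1}$ give
\[
\hat\Phi:\hat\K^\#\to\K[-n].
\]
Put $T=j^*\Phi:j^*\K\to j^*\hat\K[-n]$. This is the T-duality transform over $M_0$.

On the stalk at $m\in M_0$, the Chern character identifies $K^*(X_m)$ with $\wedge^*\Lambda_m^*$. In trivializations as in Lemma \ref{normal}, $T$ becomes $u\mapsto\int_{X_m}e^{\delta_m}u$. Expanding in dual bases shows that it restricts to isomorphisms
\begin{equation}\label{degrees}
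\wedge^r\Lambda_m^*\simeq\wedge^{n-r}\hat\Lambda_m^*.
\end{equation}
So $T$ is an equivalence. The same statements hold for $j^*\hat\Phi$. We also need the inversion formula for morphisms of sheaves, which is stronger than the corresponding statement on stalks.

\begin{lemma}\label{inversion}
Over $N_0$, the composite $T\circ j^*\hat\Phi$ is homotopic to $\pm\mathrm{id}$, where the sign is a locally constant function on $N$.
\end{lemma}

\begin{proof}
Take $s$ and $\hat s$ as origins. Over $N_0$ we then have $X=V/\Lambda$, and $\pm\delta$ identifies $\hat X$ with $V^*/\Lambda^*$. Write $\mathbf e(t)=\exp(2\pi\sqrt{-1}\,t)$. Consider the line bundle whose sections over $X_m\times\{y\}$ are the functions $u$ on $V_m$ with
\[
u(x+\lambda)=\mathbf e(\langle y,\lambda\rangle)\,u(x)\qquad(\lambda\in\Lambda_m).
\]
It is trivial along both zero sections. By Lemma \ref{corr} it is isomorphic to $P^{-1}$ for the right choice of sign. It is also multiplicative in $y$. By (K4), the kernel of $T\circ j^*\hat\Phi$ is therefore the pullback of $\kappa=\hat p_!(P^{-1})$ under $(y',y)\mapsto y'-y$, where $y'$ is the input variable. The pullback of $\hat s_!1$ is the class of the diagonal, which is the kernel of the identity. So it suffices to show that $\kappa=\pm\hat s_!1$, and for this we may restrict to $\Sigma$.

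Choose a metric on $V$, and let $S$ be the spinor bundle of its $\Spinc$ structure. By (K3), $\kappa$ is the index of the family of Dirac operators on the flat tori $X_m$ coupled to the flat line bundles above. Over $y$, the sections decompose into modes $\mathbf e(\langle\eta,x\rangle)S_m$ with $\eta\in y+\Lambda_m^*$. On each mode the operator is a fixed nonzero multiple of Clifford multiplication by $\eta$.

The family is thus invertible away from the zero section. On a small disc bundle around the zero section, it is the direct sum of an invertible family and Clifford multiplication by $y$ on $S$. The latter represents the Thom class of $V^*$ for the $\Spinc$ structure transported from $V$ by the metric. It follows that $\kappa=\pm\hat s_!\ell$, where $\ell$ is the line bundle comparing this structure with the one chosen for $\hat X$.

The square of $\ell$ is a product of powers of the two determinant lines. These extend over $N$ and $H^2(N)=0$, so $\ell^2$ is trivial. As $H^2(\Sigma)$ is torsion-free, $\ell$ is trivial. The sign is locally constant on $N_0$, and it extends to $N$ because $j_*\Z=\Z$.
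\end{proof}

\subsection{Extension over the discriminant}

Write $\Hs(\F)$ for the $\Z_2$-graded homotopy sheaf of a sheaf of $\KU$-modules $\F$.

\begin{lemma}\label{sheaves}
Over $N$ there are identifications, compatible with $\iota$,
\[
\Hs(\K)=\bigoplus_rR^r\pi_*\Z,\qquad \Hs(\K^\#)=\bigoplus_rR^r\pi^\#_!\Z.
\]
On the smooth fibers they are given by the Chern character. The map $R^r\pi^\#_!\Z\to R^r\pi_*\Z$ is an isomorphism for $r\ge n-1$. All these sheaves are locally constant on the open edges of $\Delta$.
\end{lemma}

\begin{proof}
The components of the Chern character of degree at most $3$ are integral. They are induced by $H$-maps
\[
\Z\times\mathrm{BU}\to\Z\times K(\Z,2),\qquad \mathrm U\to K(\Z,1)\times K(\Z,3)
\]
with $3$-connected homotopy fibers. So they give a natural transformation that is an isomorphism on compact pairs of covering dimension at most $3$. By (F2) and (F3), the fibers $X_m$ have dimension at most $3$. Apply the transformation to $X_U$ and to the pair $(X_U,X_U\setminus X^\#)$. By proper base change, the resulting maps of sheaves are isomorphisms on stalks. This gives the identifications.

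The next assertion is proved as in \cite[Theorem 2.4]{gro2}. By (F3), the map $H_c^r(X_m^\#)\to H^r(X_m)$ is bijective for $r\ge n$ and onto for $r=n-1$. In a chart (F2), let $\Gamma$ be the sheaf of continuous sections of $E$ with values in the groups $\Gamma_m$. Its stalks are the $\Gamma_m=H_1(X_m^\#)$, because $E\to X^\#$ is a local homeomorphism. Fiberwise Poincar\'e duality identifies $\Gamma$ with $R^{n-1}\pi_!^\#\Z$. A nonzero germ in $\Gamma$ is nonzero at all nearby points, by continuity, and some of these points lie in $M_0$. There the map to $R^{n-1}\pi_*\Z$ is bijective. Hence it is injective everywhere.

The direct image under $j$ of a local system is locally constant on open simplices. This applies to $R^r\pi_*\Z$, and hence to $\Gamma$. Locally along an open edge, $\Gamma$ is thus spanned by pointwise independent sections of $E$. So $X^\#$ is a locally trivial bundle over the edge, and $R^r\pi_!^\#\Z$ is locally constant there.
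\end{proof}

\begin{lemma}\label{graph}
Let $\F,\F'$ be sheaves of $\KU$-modules on $\Delta$ whose homotopy sheaves are locally constant on the open edges. Suppose that the stalks of $\Hs(\F)$ are free abelian groups. Then every graded morphism $\Hs(\F)\to\Hs(\F')$ is induced by a morphism $\F\to\F'$.
\end{lemma}

\begin{proof}
By the descent spectral sequence, both sheaves are constant on each open edge. By recollement along the vertices, $\F$ amounts to $\KU$-modules $F_v,F_e$ for the vertices and edges, with a map $F_v\to F_e$ for each incidence. The same holds for $\F'$. A morphism consists of maps $F_v\to F'_v$ and $F_e\to F'_e$, together with a homotopy for each incidence between the two resulting maps $F_v\to F'_e$. There are no further conditions.

A $\KU$-module with free homotopy groups is a sum of shifts of $\KU$. So homotopy classes of maps out of $F_v$ or $F_e$ correspond bijectively to graded homomorphisms of homotopy groups. The required maps and homotopies therefore exist.
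\end{proof}

\begin{proposition}\label{retract}
Let $\rho=(\iota,\hat\Phi):\K^\#\oplus\hat\K^\#[n]\to\K$. Then $i^*\rho$ has a right inverse up to homotopy.
\end{proposition}

\begin{proof}
We work over $N$ and use Lemma \ref{sheaves}. The map $\iota$ carries $\bigoplus_{r\ge n-1}R^r\pi_!^\#\Z$ isomorphically onto $\bigoplus_{r\ge n-1}R^r\pi_*\Z$.

Now let $2\le r\le n$. Since $n\le3$ we have $r\ge n-1$, and so $R^r\hat\pi_!^\#\Z=j_*\wedge^r\hat\Lambda^*$. The map induced by $\hat\Phi$ from this sheaf to $\Hs(\K)=j_*\wedge^*\Lambda^*$ is the direct image of its restriction to $N_0$. By (\ref{degrees}) for $\hat\Phi$, it is an isomorphism onto $R^{n-r}\pi_*\Z$. These maps account for all degrees from $0$ to $n-2$.

Hence $\Hs(\rho)$ has a right inverse. The stalks of $j_*\wedge^*\Lambda^*$ are subgroups of lattices, so they are free. By Lemma \ref{graph}, the right inverse is induced over $\Delta$ by a morphism $\sigma$. Then $i^*\rho\circ\sigma$ is an equivalence, which proves the claim.
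\end{proof}

\begin{proof}[Proof of Theorem \ref{sheafK}]
Put $\F'=\hat\K[-n]$ and consider the fiber sequence
\[
\F'\to Rj_*j^*\F'\to i_*i^!\F'[1].
\]
Let $\F$ be any sheaf of $\KU$-modules on $M$. A morphism $f:j^*\F\to j^*\F'$ is adjoint to a morphism $\F\to Rj_*j^*\F'$. Composing with the second arrow and taking adjoints gives
\[
o(f):i^*\F\to i^!\F'[1].
\]
By the fiber sequence, $f$ extends to a morphism $\F\to\F'$ if and only if $o(f)$ is null. The class of $o(f)$ depends only on the homotopy class of $f$ over $N_0$, and it is natural in $\F$. In particular
\[
o(T)\circ i^*\rho\simeq o(T\circ j^*\rho).
\]

Both components of $T\circ j^*\rho$ extend over $N$. The first is extended by $\Phi$. The second is extended by $\pm\hat\iota$, by Lemma \ref{inversion}. So $o(T)\circ i^*\rho$ is null, and by Proposition \ref{retract} so is $o(T)$. Thus $T$ extends to a morphism $\bar T:\K\to\hat\K[-n]$.

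By Lemma \ref{sheaves} and (F4), the homotopy sheaves of $\K$ and $\hat\K$ are the direct images of their restrictions to $M_0$. Therefore $\Hs(\bar T)=j_*\Hs(T)$. This is an isomorphism, so $\bar T$ is an equivalence.
\end{proof}

\begin{remark}
Suppose that $\hat X$ is a $K$-oriented manifold of dimension $2n$, and let $Z=X\times_M\hat X$. By proper base change, a morphism $R\pi_*\KU\to R\hat\pi_*\KU[-n]$ is the same as a morphism $R\hat p_*\KU_Z\to\KU_{\hat X}[-n]$. By Verdier duality, the homotopy classes of these form the $K$-homology group $K_{3n}(Z)$. For trivial gerbes, $\bar T$ is thus a class in $K_{3n}(Z)$ that extends the Poincar\'e bundle of the smooth fibers and induces an isomorphism in $K$-theory. This is the class sought in \cite{tre}. We do not claim that it is unique.
\end{remark}

\section{Examples}\label{examples}

\subsection{Topological mirror pairs}

\begin{corollary}\label{mirror}
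Let $X,\hat X$ be well-behaved $T^3$-fibrations over a closed oriented $3$-manifold, with the same discriminant and dual monodromy. Suppose that $X^\#$ and $\hat X^\#$ have sections. Then
\[
K^0(X)\simeq K^1(\hat X),\qquad K^1(X)\simeq K^0(\hat X).
\]
If moreover $X$ and $\hat X$ are smooth $\Spinc$ manifolds, then
\[
|\Tor H^2(X)|\cdot|\Tor H^3(X)|=|\Tor H^2(\hat X)|\cdot|\Tor H^3(\hat X)|.
\]
\end{corollary}

\begin{proof}
Lemma \ref{corr} with $U=M$ gives a global normalized Poincar\'e bundle. It is a T-duality between the trivial gerbes, so Theorem \ref{mainK} applies.

The second statement follows by a standard count; compare \cite{add}. The Atiyah-Hirzebruch spectral sequence of a closed oriented $6$-manifold degenerates \cite[Section 2]{tre}. The index homomorphism splits the extension $0\to H^6\to F^4K^0\to H^4\to0$. A torsion class $c_1(L)\in H^2$ lifts to $[L]-1$, which is torsion because its Chern character vanishes. Hence
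\[
|\Tor K^0|=|\Tor H^2|\cdot|\Tor H^4|.
\]
Poincar\'e duality and universal coefficients give $\Tor H^4\simeq\Tor H^3$ and $\Tor K^0\simeq\Tor K^1$. Now use the first statement.
\end{proof}

For an example with flux, let $X$ be the quintic threefold with the semistable fibration over $S^3$ of \cite[Theorem 0.2]{gro}. By Theorem \ref{main}, a class $h\in H^3(X)=\Z^{204}$ is T-dualizable exactly when $h\in F^2H^3(X)$. Suppose that such an $h$ is $l\ge1$ times a primitive class. In the twisted Atiyah-Hirzebruch spectral sequence, the only nonzero differentials are the products with $h$ on $H^0$ and $H^3$. Theorem \ref{mainK} then shows that every T-dual satisfies
\[
K^0(\hat X,\hat\G)\simeq\Z^{202}\oplus\Z_l,\qquad K^1(\hat X,\hat\G)\simeq\Z^2\oplus\Z_l.
\]

\subsection{Two nodal fibers over the sphere}

This example shows that T-duality over $M_0$ alone does not control $K$-theory. Let $Y\to D^2$ be a neighborhood of a nodal fiber in an elliptic surface with section. Then $H_1(Y)=\Z u$ and $H_1(\partial Y)=\Z u\oplus\Z\sigma$, where $u$ is a cycle in the fiber and $\sigma$ is the boundary of the section. For $l\ge0$, glue two copies of $Y$ by a fiberwise translation of $\partial Y$ that sends $\sigma$ to $\sigma+lu$. The result is a closed oriented $4$-manifold $Z(l)$ with a torus fibration over $S^2$. It has Euler characteristic $2$, and Mayer-Vietoris gives $H_1(Z(l))=\Z/l\Z$. Hence:
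\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
 & K^0(Z(l)) & K^1(Z(l))\\
\hline
l=0 & \Z^4 & \Z^2\\
l\ge1 & \Z^2\oplus\Z_l & \Z_l\\
\hline
\end{array}
\]
The translation extends over the punctured disc. So all the $Z(l)$ restrict over $M_0$ to the same self-dual torus bundle with section. With trivial gerbes these restrictions are T-dual to one another, although the $K$-groups of the $Z(l)$ differ.

Theorem \ref{main}(1), with $k=0$, gives the correct statement. The pair $(Z(l),0)$ is T-dual to $(Z(0),\hat h)$ for some $\hat h\in H^3(Z(0))=\Z$. For $\hat h\ne0$ the Atiyah-Hirzebruch spectral sequence gives $K^1(Z(0),\hat h)=\Z/\hat h\Z$. So Theorem \ref{mainK} forces $\hat h=\pm l$. In particular, the homology $4$-sphere $Z(1)$ is T-dual to $Z(0)$ with one unit of flux.

\appendix

\section{Twisted $K$-theory and sheaves of spectra}\label{app}

We use the following facts about sheaves of modules over the complex $K$-theory spectrum $\KU$ on locally compact metrizable spaces.

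\begin{itemize}
\item[(K1)] There are operations $f^*$, $Rf_*$, $Rf_!$, $f^!$ and $\otimes$ satisfying base change and the projection formula. A closed subset and its open complement give a recollement \cite{vol}. Sections of the constant sheaf $\KU$ compute representable $K$-theory. On a space of finite covering dimension, equivalences are detected on homotopy sheaves and the descent spectral sequence converges \cite[Sections 7.1, 7.2]{lur}.

\item[(K2)] A graded gerbe $\G$ on $Y$ determines a locally constant invertible sheaf $\KU^\G$, compatibly with isomorphisms, tensor products and pullback. An automorphism of $\G$ given by a line bundle acts as multiplication by the class of that bundle. For compact $Y$ we put $K^r(Y,\G)=\pi_{-r}\Gamma(Y,\KU^\G)$. On compact manifolds and finite complexes this agrees with the definition by Fredholm operators \cite{abg},\cite{hs}. For an ungraded gerbe of class $h$, the first differential of the Atiyah-Hirzebruch spectral sequence is $d_3=\mathrm{Sq}^3_\Z-h\smile{}$ \cite{ase}.

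\item[(K3)] Let $f$ be a topological submersion of relative dimension $n$. Then $f^!\F\simeq f^*\F\otimes f^!\KU$, and $f^!\KU$ is the Thom sheaf of the vertical tangent microbundle. A vector bundle structure on this microbundle together with a $\Spinc$ structure gives $f^!\KU\simeq\KU[n]$. We thus obtain a trace $Rf_!f^*\F\to\F[-n]$, compatible with base change. For a bundle of closed smooth manifolds the trace is the usual pushforward $f_!$, by Atiyah duality \cite[Sections 6, 7]{vol}. Over a compact base, $f_!L$ is the index of the family of fiberwise Dirac operators coupled to $L$ \cite{asi}.

\item[(K4)] Let $Y,Y'$ be bundles of closed $\Spinc$ manifolds over the same base. A class in the $K$-theory of their fiber product defines a morphism between the direct images of $\KU$, by pulling back, multiplying and taking the trace. We call the class a kernel of this morphism. By base change and the projection formula, composition of morphisms corresponds to convolution of kernels. The pushforward of $1$ along the diagonal is a kernel of the identity.
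\end{itemize}

\end{document}
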